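\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}\newcommand{\fM}{\mathfrak M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}\newcommand{\be}{\mathbf e}\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}\newcommand{\by}{\mathbf y}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\mult}{mult}

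\begin{document}
\title{$\cM$-points of bounded height on arbitrary smooth toric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula, with its leading constant, for the number of $\cM$-points of bounded height on a smooth toric pair over a number field, for any big and nef class. The pair need not be proper, the torus need not be split, and the class need not be adjoint rigid.

For quasi-proper pairs, and for all split pairs over $\Z$, we obtain an expansion with secondary terms and an explicit power saving. For split pairs over $\Q$, the strongest form of this expansion is equivalent to the Lindel\"of hypothesis. We also determine, unconditionally, the optimal saving for the points of $\mathbb P^2$ whose coordinates have a squareful product.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a set $\fM\subset\mathbb N^r$. A rational point on a toric variety with $r$ boundary divisors is an $\cM$-point if, at every prime, its intersection multiplicities with these divisors form an element of $\fM$. Integral points, Campana points, and points whose coordinates have a squareful product are all of this kind.

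Moerman \cite[Theorems 1.1 and 3.3]{Moe} showed that the number of $\cM$-points of height at most $B$ is $B^a(Q(\log B)+O(B^{-\theta}))$, with $Q$ a polynomial and $\theta>0$ unspecified, in agreement with his conjecture \cite{MoeC}. He assumes that the torus is split over $\Q$, that the height is the toric height of a big and nef class, and that the pair is proper or quasi-proper. He finds the leading coefficient of $Q$ under a rigidity assumption. His theorem builds on work on rational points \cite{BT96,BT98,Sal,Bre} and Campana points \cite{PS}.

Over number fields, a power saving is known for rational points \cite{CT01}, and Shute and Streeter \cite{SS} have counted Campana and Darmon points for the log-anticanonical height. The basic non-proper pairs are those describing integral points. After work of Chambert-Loir and Tschinkel \cite{CT10} and Wilsch \cite{Wil}, Santens \cite{San} counted these on toric varieties without nonconstant units. In this article we treat all smooth toric pairs over all number fields, and we make the error term explicit.

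Let $K$ be a number field and $S$ a finite set of places containing the infinite ones. Let $X$ be a smooth proper toric variety under a torus $T$ with cocharacter lattice $N$, split by a Galois extension with group $G$. A smooth toric pair $(X,M)$ has a finite set of generators $\Gamma\subset N$, see Definition \ref{def:pair}. We assume $\Gamma\ne\emptyset$, as otherwise one is counting $S$-units. A big class $L$ is given by a positive piecewise linear function $\varphi$ on $N_\R$. We write $\cN(B)$ for the number of $\cM$-points over $\cO_S$ in $T(K)$ of height at most $B$.

Let $\bar y$ be the $G$-average of $y\in N_\R$, and let $N_v\subset N_\R$ be the subspace fixed by a decomposition group at $v$. The count is governed by the compact set
\[
P=\Big\{(t,y)\in\R_{\ge0}^{\Gamma/G}\times\prod_{v\in S}N_v\ \Big|\ \sum_\gamma t_\gamma\bar\gamma+\sum_v\bar y_v=0,\ \ \sum_\gamma t_\gamma\varphi(\gamma)+\sum_v\varphi(y_v)=1\Big\}.
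\]
Let $a>0$ be the maximum of $|t|=\sum_\gamma t_\gamma$ on $P$. Let $\Pi\subset P$ be the set where it is attained, and put $b=\dim\Pi+1$. Several results involve the condition
\begin{equation}\tag{T}\label{T}
T(\cO_S)\text{ is finite, or }y=0\text{ on }\Pi.
\end{equation}
It holds for all quasi-proper pairs (Proposition \ref{prop:qp}) and for all split pairs with $\cO_S=\Z$.

\begin{theorem}\label{thm:main}
Let $(X,M)$ be a smooth toric pair over $K$ and let $L$ be a big class with any adelic metric. Then $\cN(B)\asymp B^a(\log B)^{b-1}$ for large $B$. If $L$ is nef or \eqref{T} holds, then
\[\cN(B)\sim cB^a(\log B)^{b-1},\]
where $c>0$ is given in Theorem \ref{thm:constant}.
\end{theorem}

For a split pair and nef $L$, the exponents $a,b$ agree with Moerman's invariants if and only if the pair is quasi-proper. In his setting, Corollary \ref{cor:Q} gives $c$ explicitly without any rigidity assumption.

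\begin{example}\label{ex:affine}
The number of $(x_1,\dots,x_n)\in(\cO_S\setminus\{0\})^n$ such that the ideal $(x_1\cdots x_n)$ is $k$-full and $H(1:x_1:\dots:x_n)\le B$ is asymptotic to $cB^{n/k}(\log B)^{b-1}$, where $b=\binom{k+n-1}{n-1}+\#S-n$.
\end{example}

The fan of $X$ cuts $P$ into polytopes. We call a vertex $(t,y)$ of one of them \emph{tame} if $y=0$ or $T(\cO_S)$ is finite. Let $a^*$ be the largest of the numbers
\[
|t|-\tfrac12\min\{t_\gamma\mid t_\gamma>0\}\quad\text{at tame vertices},\qquad |t|\quad\text{at the other vertices}.
\]
Then $a^*<a$ exactly when \eqref{T} holds.

\begin{theorem}\label{thm:error}
Let $L$ be big, use its toric height, and assume \eqref{T}. Then
\begin{equation}\label{eq:expansion}
\cN(B)=\sum_{a'}B^{a'}Q_{a'}(\log B)+O(B^{a-\theta+\eps})
\end{equation}
holds with
\[\theta=\frac{4(a-a^*)}{4+[K:\Q]\,\#\Gamma}.\]
Here $a'$ runs over the values of $|t|$ at tame vertices, the $Q_{a'}$ are polynomials, and $Q_a$ has degree $b-1$ and leading coefficient $c$.
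\end{theorem}

\begin{theorem}\label{thm:LH}
Consider the split pairs over $\Q$ in Theorem \ref{thm:error}, with their toric integral models. The expansion \eqref{eq:expansion} holds for all of them with error $O(B^{a^*+\eps})$ if and only if the Lindel\"of hypothesis holds for $\zeta$. It fails for some of them if the factor $\frac12$ in the definition of $a^*$ is increased.
\end{theorem}

A proof of the Riemann hypothesis, which implies the Lindel\"of hypothesis, has recently been announced (see the introduction of \cite{Pin}). We do not rely on it. The next result sharpens \cite[Example 1.2]{Moe} and is unconditional.

\begin{theorem}\label{thm:squareful}
The number of points $(x:y:z)\in\mathbb P^2(\Q)$ with coprime nonzero integer coordinates, $xyz$ squareful and $\max(|x|,|y|,|z|)\le B$ is
\[B^{3/2}Q_{3/2}(\log B)+B^{4/3}Q_{4/3}(\log B)+O(B^{4/3-\delta})\]
for some $\delta>0$, where $Q_{4/3}$ is cubic with negative leading coefficient. Thus Moerman's formula holds for this pair precisely when $\theta<1/6$.
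\end{theorem}

Secondary terms of this kind are known in particular problems, such as powerful numbers \cite{BG} and, conditionally, the surface $xyz=t^3$ \cite{BS}. Section \ref{sec:examples} shows that the finiteness of $\Gamma$, the nefness in Theorem \ref{thm:main}, and condition \eqref{T} in Theorem \ref{thm:error} cannot be omitted. We do not classify the pairs violating \eqref{T} that still have a power saving, and $a^*$ need not be the best exponent for an individual pair.

Both main proofs first smooth the count, as in \cite{EM}, and then split it according to boundary strata, as in \cite{Wil,San}. Polytopes attached to different strata are also assembled in \cite{BDOW}. For Theorem \ref{thm:error} we use the harmonic analysis of Batyrev and Tschinkel \cite{BT95,BT98}. In place of a multivariable Tauberian theorem, we use a first order differential equation for each vertex of $P$, modelled on the differentiation rule for multivariate splines \cite{DM}. For Theorem \ref{thm:main} we use Hecke's equidistribution theorem and the uniqueness of Haar measure.

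\subsection{Structure of the paper}
Section \ref{sec:geometry} describes toric pairs and their polytopes. Section \ref{sec:count} states the general results, gives examples, and evaluates the constant over $\Q$. It then proves the expansion, the formula for the constant, and Theorems \ref{thm:LH} and \ref{thm:squareful}.

\subsection{Notation}
We have $0\in\mathbb N$. Absolute values are normalized to be the modules of the local fields, $q_v$ is the size of the residue field, and $\bA$ is the adele ring of $K$. We put $K_S=\prod_{v\in S}K_v$. Estimates involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $\eps$ and on the counting problem.

\section{Geometry of toric pairs}\label{sec:geometry}
\subsection{Tori over number fields}
Let $\Sigma$ be the fan of $X$, with ray generators $n_\rho$. It is regular, complete and $G$-stable. Put $N_0=N_\R^G$, and identify $N_0^\vee$ with the $G$-invariant linear forms on $N_\R$. Above each place $v$ fix a place of the splitting field, with decomposition group $G_v$. Define $\ell_v\colon T(K_v)\to N_v$ by $\langle m,\ell_v(x)\rangle=-\log|m(x)|_v$ for all characters $m$.

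We use the following standard facts \cite{BT95,PR}. The kernel $\cK_v$ of $\ell_v$ is the maximal compact subgroup. For $v\mid\infty$ the map $\ell_v$ is onto. For finite $v$ with ramification index $e_v$, the map $\mult_v=e_v\ell_v/\log q_v$ takes values in $N^{G_v}$, and it is onto if $e_v=1$. On $C=T(\bA)/T(K)$, the map
\[\deg\colon C\to N_0,\qquad x\mapsto\sum_v\overline{\ell_v(x_v)}\]
has compact kernel $C^1$. It has the section $\iota$ sending $tn$, for $n\in N^G$, to the point equal to $n(e^{-t/[K:\Q]})$ at all infinite places. Finally, $T(\cO_S)=\{x\in T(K)\mid x\in\cK_v\text{ for }v\notin S\}$ has rank $\sum_{v\in S}\dim N_v-\dim N_0$. So if this group is finite, then $N_\infty=\bigoplus_{v\mid\infty}N_v$ maps isomorphically to $N_0$, and $N_v=0$ for all finite $v\in S$.

We fix Haar measures on the groups $T(K_v)$, giving $\cK_v$ volume $1$ for finite $v$.

\subsection{Toric pairs and \texorpdfstring{$\cM$}{M}-points}
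The map $(m_\rho)\mapsto\sum m_\rho n_\rho$ identifies $N$ with the set of multiplicity vectors supported on a cone of $\Sigma$. We use it to regard Moerman's set $\fM_{\rm red}$ as a subset $A\subset N$.

\begin{definition}\label{def:pair}
A \emph{toric pair} $(X,M)$ is given by a $G$-stable set $A\subset N$ containing $0$. Let $\Gamma$ be the set of nonzero elements of $A$ that are not sums of two or more nonzero elements of $A$ lying in a common cone. The pair is \emph{smooth} if $\Gamma$ is finite, and \emph{proper} if every ray of $\Sigma$ meets $A\setminus\{0\}$.
\end{definition}

An element of $A$ in a cone is a sum of elements of $\Gamma$ in that cone. Hence, on a smooth pair, a function $\psi$ that is linear on cones and positive on $\Gamma$ satisfies $\psi(n)\gg\|n\|$ on $A$.

Put $\Omega_v=\mult_v^{-1}(A)$ for $v\notin S$. To allow for other integral models, we may replace finitely many $\Omega_v$ by any sets that are invariant under an open subgroup and whose multiplicities lie within bounded distance of $A$. Let $\Omega\subset T(\bA)$ be defined by $x_v\in\Omega_v$ for all $v\notin S$. The \emph{$\cM$-points} are the elements of $T(K)\cap\Omega$. We assume that there is one. For the toric model, where no $\Omega_v$ is modified, $1$ is such a point.

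Let $\cK\subset\prod_v\cK_v$ be an open subgroup preserving $\Omega$, obtained by shrinking the factors at the modified places. Let $\Xi$ be the group of characters of $C$ that are trivial on $\cK$ and on $\iota(N_0)$. Each $\xi\in\Xi$ induces a character $e^{i\langle\xi_\infty,\cdot\rangle}$ of $N_\infty$. As $N_\infty$ has open image in the compact group $C/\cK\iota(N_0)$, the map $\xi\mapsto\xi_\infty$ has finite kernel and discrete image. The image lies in the annihilator of $\iota(N_0)$, which is a complement of $N_0^\vee$ in $N_\infty^\vee$.

\subsection{Polytopes and quasi-proper pairs}
A \emph{chart} is a tuple $\sigma=(\sigma_v)_{v\in S}$ of $G_v$-stable cones of $\Sigma$ such that $\sigma_v\cap N_v$ spans $N_v$ for all $v\mid\infty$. Let $I_\sigma$ be the disjoint union of $\Gamma/G$ and the set of pairs $(v,o)$, where $v\in S$ and $o$ is a $G_v$-orbit of rays of $\sigma_v$. Fixing representatives for $\Gamma/G$, put
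\[
n_j=\gamma,\ \ \epsilon_j=1\quad\text{for }j=\gamma,\qquad\qquad n_j=\sum_{\rho\in o}n_\rho,\ \ \epsilon_j=0\quad\text{for }j=(v,o).
\]
The vectors $n_{(v,o)}$ are independent and generate the cone $\sigma_v\cap N_v$. Writing $y_v$ in terms of them, we see that $P$ is the union of the polytopes
\[P_\sigma=\Big\{t\in\R_{\ge0}^{I_\sigma}\ \Big|\ \sum t_j\bar n_j=0,\ \sum t_j\varphi(n_j)=1\Big\},\]
on which $|t|=\sum\epsilon_jt_j$. Put $\Pi_\sigma=\Pi\cap P_\sigma$. We need strict complementary slackness \cite[\S7.9]{Sch} in the following form.

\begin{lemma}\label{lem:LP}
Let $(n_j)$ be a finite family in $N_\R$, let $Z=\{t\ge0\mid\sum t_j\bar n_j=0\}$, and let $c_j\in\R$ satisfy $\sum c_jt_j\ge0$ on $Z$. There is $m\in N_0^\vee$ such that $c_j+\langle m,n_j\rangle\ge0$ for all $j$, with equality exactly when some $t\in Z$ has $\sum c_kt_k=0$ and $t_j>0$.
\end{lemma}

Let $W=W_\sigma$ be the set of $j\in I_\sigma$ such that $t_j>0$ somewhere on $\Pi_\sigma$. The lemma gives a function $\psi=\psi_\sigma=a\varphi+m$ with
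\begin{equation}\label{eq:psi}
\psi(n_j)\ge\epsilon_j\text{ for all }j\in I_\sigma,\quad\text{with equality exactly for }j\in W.
\end{equation}
In particular, $\Pi_\sigma$ is the set of points of $P_\sigma$ supported in $W$.

Define $a_0,b_0$ in the same way as $a,b$, but using $P_0=P\cap\{y=0\}$, with $a_0=-\infty$ if $P_0=\emptyset$. For split pairs these are Moerman's Fujita invariant and $b$-invariant. Indeed, by \cite[\S2.4]{Moe} the effective cone is the image of $\R^\Gamma_{\ge0}$ modulo $N_\R^\vee$, the anticanonical class is $(1,\dots,1)$, and $L$ pulls back to $(\varphi(\gamma))_\gamma$. So the dual of the effective cone is the cone over $P_0$. Following \cite{Moe}, we call a pair \emph{quasi-proper} if it is contained in a smooth proper toric pair with the same $a_0$.

\begin{proposition}\label{prop:qp}
If $(X,M)$ is quasi-proper, then $\Pi\subset P_0$, and so $(a,b)=(a_0,b_0)$. If $L$ is nef, then $\Pi$ is convex, and $(a,b)=(a_0,b_0)$ implies that $(X,M)$ is quasi-proper.
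\end{proposition}
\begin{proof}
Lemma \ref{lem:LP}, applied to the generators of the proper pair, gives $\psi=a_0\varphi+m$ with $\psi\ge1$ on $\Gamma$ and $\psi>0$ on $N_\R\setminus\{0\}$. On $P$ we have $a_0=\sum t_\gamma\psi(\gamma)+\sum\psi(y_v)\ge|t|$, and equality forces $y=0$. This proves the first claim.

If $L$ is nef, then $\varphi$ is convex. Replacing ``$=1$'' by ``$\le1$'' in the definition of $P$ gives a convex set with the same maximizers, so $\Pi$ is convex. If $(a,b)=(a_0,b_0)$, it follows that $\Pi\subset P_0$. Now let $t_\gamma,t_\rho\ge0$ satisfy $\sum t_\gamma\bar\gamma+y=0$, where $y=\sum t_\rho\bar n_\rho$ and $\rho$ runs over all rays. Placing $y$ at one place of $S$ gives
\[|t|\le a\Big(\sum t_\gamma\varphi(\gamma)+\varphi(y)\Big)\le a\Big(\sum t_\gamma\varphi(\gamma)+\sum t_\rho\varphi(n_\rho)\Big).\]
Equality throughout forces $y=0$, and then all $t_\rho=0$. By Lemma \ref{lem:LP}, some $a\varphi+m$ is at least $1$ on $\Gamma$ and positive on all rays. So adjoining all $kn_\rho$ to $A$, for one large $k$, does not change $a_0$.
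\end{proof}

\subsection{Groups attached to a chart}
For $j\in I_\sigma$ we define a group $Y_j$ and homomorphisms $t_j\colon Y_j\to\R$ and $p_j\colon Y_j\to C$ with $\deg p_j=t_j\bar n_j$.

For $j=\gamma$, let $K_\gamma$ be the field of definition of $\gamma$ and let $Y_\gamma$ be its idele class group. Put $t_\gamma(x)=-\log|x|$ and $p_\gamma(x)=\operatorname{Nm}_{K_\gamma/K}\gamma(x)$. The idele equal to $e^{-t/[K_\gamma:\Q]}$ at all infinite places is sent to $\iota(t\bar\gamma)$. Hence, for $\xi\in\Xi$, the Hecke $L$-function $L(s,\xi\circ p_\gamma)$ has at most a simple pole, at $s=1$.

For $j=(v,o)$, let $Y_j=\R$ if $v\mid\infty$ and $Y_j=\Z\log q_v$ otherwise, and let $t_j$ be the inclusion. Put $p_j(t)=n_j(x)\in T(K_v)$, where $|x|_v=e^{-t}$ and $x$ is a positive real number or a power of a fixed uniformizer.

We normalize the Haar measure on $Y_j$ so that $t_j^{-1}([0,R])$ has volume $R+O(1)$.

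\section{\texorpdfstring{$\cM$}{M}-points of bounded height}\label{sec:count}
\subsection{Heights}
Represent the big class $L$ by a $G$-invariant $\Q$-divisor $\sum a_\rho D_\rho$ with all $a_\rho>0$. Let $\varphi$ be linear on cones with $\varphi(n_\rho)=a_\rho$. The \emph{toric height} on $T(\bA)$ is $H_\varphi(x)=\exp\sum_v\varphi(\ell_v(x_v))$. Any adelic metric gives a height $H=H_\varphi e^g$, where $g$ is continuous on $X(K_{S'})$ for some finite $S'\supset S$. We enlarge $S'$ to contain the ramified places, the modified places, and the places where a fixed $\cM$-point $x_0$ is not in $\cK_v$.

A \emph{kernel} is a continuous function $f\ge0$ on $T(\bA)$ with integral $1$ and compact support in $T(K_S)\cK$. We put $\tilde f(x)=\sum_{x'\in T(K)}f(xx')$ and
\[\delta(f)=\sup\big\{|\log H(xx')-\log H(x)|+\|\deg x'\|\ \big|\ x\in T(\bA),\ x'\in\operatorname{supp}f\big\}.\]
Since $\varphi$ is Lipschitz and $X(K_{S'})$ is compact, $\delta(f)$ is finite and can be made arbitrarily small.

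\subsection{General asymptotics and the leading constant}
Choose $\beta_\gamma\in(0,\frac12]$ and $\kappa_\gamma\ge0$ for $\gamma\in\Gamma/G$ such that
\begin{equation}\label{eq:growth}
\frac{s-1}{s+1}L(s,\xi\circ p_\gamma)\ll(1+|\Im s|+\|\xi_\infty\|)^{\kappa_\gamma+\eps}\qquad(\Re s\ge1-\beta_\gamma,\ \xi\in\Xi).
\end{equation}
Put $\kappa=\sum\kappa_\gamma$. Define $a(\beta)$ like $a^*$, using $|t|-\min\{\beta_\gamma t_\gamma\mid t_\gamma>0\}$ at tame vertices.

\begin{theorem}\label{thm:general}
For the toric height, \eqref{eq:expansion} holds with $\theta=(a-a(\beta))/(1+\kappa)$.
\end{theorem}

The characters $\xi\circ p_\gamma$ have bounded conductor, so the convexity bound \cite{Rad} allows $\kappa_\gamma=[K_\gamma:\Q]\beta_\gamma/2$. Taking $\beta_\gamma=\frac12$ and using Theorem \ref{thm:main} gives Theorem \ref{thm:error}. For the toric model of a split pair over $\Q$ we have $\Xi=\{1\}$, and Ford's bound for $\zeta$ \cite{For} allows $\kappa_\gamma=4.45\beta_\gamma^{3/2}$.

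We now define the factors of the leading constant. Fix a chart $\sigma$, with $W$ and $\psi$ as in \eqref{eq:psi}. Choose a Lebesgue measure on the span $N_\sigma$ of the $\bar n_j$, $j\in W$. It induces a measure on the kernel of $\R^W\to N_\sigma$, and we put
\[\alpha_\sigma=\int_{t\in\R^W_{\ge0},\ \sum t_j\bar n_j=0}e^{-\sum t_j\varphi(n_j)}\,dt.\]
Let $C_\sigma$ be the closed subgroup of $C$ generated by the $p_j(Y_j)$, $j\in W$. It is cocompact in $N_\sigma\times C^1$. We give $C^1$ volume $1$ and $C_\sigma$ covolume $1$.

For $v\notin S$ put $\Omega'_v=\Omega_v$, with the measure $\omega_v=e^{-\psi(\ell_v(x))}dx$. For $v\in S$, consider the $x\in T(K_v)$ with $\ell_v(x)=\sum t_jn_j$, where $j$ runs over the indices $(v,o)$. Let $\Omega_{v,\sigma}$ be the set where all $t_j>0$. Define $\Omega'_v$ in the same way, except that for $j\in W$ we require $t_j=0$ if $v\mid\infty$, and $0<t_j\le\log q_v$ otherwise. Up to null sets, each $x\in\Omega_{v,\sigma}$ is uniquely of the form
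\begin{equation}\label{eq:local}
x=x'\prod_{j=(v,o)\in W}p_j(t_j),\qquad x'\in\Omega'_v,\quad t_j\in Y_j,\quad t_j\ge0.
\end{equation}
As $\psi(n_j)=0$ for these $j$, the measure $e^{-\psi(\ell_v(x))}dx$ is the product of the Haar measures on the $Y_j$ and a nonzero measure $\omega_v$ on $\Omega'_v$. By \eqref{eq:psi}, every $\omega_v$ is finite and has an exponential moment.

For $x'\in\prod_{v\in S'}\Omega'_v$, the point given by \eqref{eq:local} converges in $X(K_{S'})$ when all $t_j\to\infty$. Let $g_\sigma(x')$ be the value of $g$ at the limit. Let $r_\gamma$ be the residue at $1$ of the zeta function of $K_\gamma$ without its factors above $S'$, and put $r_{S'}=\prod_{\gamma\in W}r_\gamma$. We define the Tamagawa measure $\omega_\sigma$ as the limit, as $S'$ grows, of the images in $C/C_\sigma$ of
\begin{equation}\label{eq:tamagawa}
r_{S'}\,e^{-ag_\sigma}\prod_{v\in S'}\omega_v\times\prod_{v\notin S'}dx|_{\cK_v}.
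\end{equation}

\begin{theorem}\label{thm:constant}
If $L$ is nef or \eqref{T} holds, then the constant in Theorem \ref{thm:main} is
\[c=\frac1{a(b-1)!}\lim_{\delta(f)\to0}\ \sum_{\dim\Pi_\sigma=b-1}\alpha_\sigma\int_{C/C_\sigma}\int_{C_\sigma}\tilde f(xh)\,dh\,d\omega_\sigma(x),\]
and all the limits involved exist.
\end{theorem}

\subsection{Examples}\label{sec:examples}
\begin{example}
In Example \ref{ex:affine}, take $\psi=\frac nk\varphi+m$ equal to $1/k$ on the coordinate ray generators and to $0$ on the remaining ray. The identity $n/k=\sum t_\gamma\psi(\gamma)+\sum\psi(y_v)$ shows that $|t|\le n/k$. Equality holds exactly when $t$ is supported on the $\binom{k+n-1}{n-1}$ vectors with coordinate sum $k$ and each $y_v$ lies on the remaining ray. By symmetry there is such a point with all these coordinates positive. This gives the stated $a$ and $b$.

Now take $n=k=1$ and $\cO_S=\Z[1/p]$. There are $\gg p^j$ points of height exactly $p^j$, so \eqref{eq:expansion} fails for every $\theta>0$. Thus \eqref{T} cannot be omitted from Theorem \ref{thm:error}.
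\end{example}

\begin{example}
Let $K$ be real quadratic, $\cO_S=\cO_K$ and $T=\mathbb G_m^2$. Let $\Sigma$ have ray generators
\[(1,0),\quad(0,\pm1),\quad(-1,\pm2),\quad(-1,\pm1),\quad(-1,0),\]
and let $\psi$ take the values $1,2,1,0,1$ on them. Then $\varphi(x,y)=\psi(x,y)-x/2$ is positive, so it defines a big class. Take $A=\mathbb N\times\Z$, which describes the integral points of $\mathbb A^1\times\mathbb P^1$. From $1=\sum t_\gamma\psi(\gamma)+\sum\psi(y_v)$ we find that $a=1$. Moreover $\Pi$ consists of two points, at which the $y_v$ are $(-\frac12,\frac12)$ and $(-\frac12,-\frac12)$ in either order. So $\cN(B)\asymp B$.

Let $u$ be a unit whose larger absolute value $U$ is large. There are $\gg U^2$ integers $x$ with $U^{1/2}\le|x|_v\le U$ at both infinite places, and all have $H_\varphi(x,u)=U^2$. Hence $\cN(B)/B$ has no limit, and bigness alone does not give an asymptotic formula. It therefore appears that a hypothesis such as nefness is also needed in \cite[Theorem 1.1]{San}.
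\end{example}

\begin{example}
On $\mathbb P^2$ over $\Z$, the set $\fM=\{0\}\cup\{(i,j,0)\mid j\ge1\}$ has infinitely many generators. Here $\cN(B)=4\sum_{x\le B}\lfloor B/\operatorname{rad}x\rfloor$. De Bruijn \cite{Bru} proved that $\log\sum_{x\le B}1/\operatorname{rad}x\sim(8\log B/\log\log B)^{1/2}$. So $\cN(B)$ does not have order $B^a(\log B)^{b-1}$ for any $a,b$.
\end{example}

\subsection{The constant for split pairs over \texorpdfstring{$\Q$}{Q}}
Consider a quasi-proper split pair over $\Q$, with its toric model and toric height. All charts have $\Pi_\sigma=\Pi$, so $W$, $N'=N_\sigma$ and $\alpha=\alpha_\sigma$ do not depend on $\sigma$. One function $\psi$ satisfies \eqref{eq:psi} for all charts: move the function in the first part of the proof of Proposition \ref{prop:qp} slightly towards any $\psi_\sigma$.

Put $A_p=A$ for $p\notin S$ and $A_p=N$ for $p\in S$. For $k\in N/(N\cap N')$ and $y\in N_\R/N'$ let
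\[C_p(k)=(1-p^{-1})^{\#W}\sum_{n\in A_p,\ n\mapsto k}p^{-\psi(n)},\qquad C_\infty(y)=\int_{N'}e^{-\psi(y+y')}\,dy'.\]

\begin{corollary}\label{cor:Q}
With the sum taken over all finitely supported sequences $(k_p)_p$,
\[c=\frac{2^{\dim X}\alpha}{a(b-1)!}\sum_{(k_p)}C_\infty\Big(-\sum_pk_p\log p\Big)\prod_pC_p(k_p).\]
\end{corollary}
\begin{proof}
Here $C/\cK=N_\R$. Let $f$ be the product of $f_0\circ\ell_\infty$ and the indicator function of $\prod_p\cK_p$. Then $\tilde f=2^{\dim X}f_0\circ\deg$. Both $C_p(0)-1$ and $\sum_{k\ne0}C_p(k)$ are $O(p^{-1-\delta})$ for some $\delta>0$. So the sum in Theorem \ref{thm:constant} is $2^{\dim X}\alpha$ times the average, weighted by $f_0$, of
\[D(y)=\sum_{(k_p)}C_\infty\Big(y-\sum_pk_p\log p\Big)\prod_pC_p(k_p).\]
The function $D$ is integrable on $N_\R/N'$, and $\log C_\infty$ is Lipschitz. Hence $D$ is finite and continuous, and the average tends to $D(0)$.
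\end{proof}
If $N'=N_\R$ there is only one term, and we recover Moerman's constant for adjoint rigid classes.

\subsection{Proofs, part I: the expansion}\label{sec:partI}
Both parts start from the same smoothing. Fix a smooth nondecreasing function $w_1$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0<\eta\le1$ and a kernel $f$, put $w(u)=w_1(u/\eta)$ and
\[\cN^*(\lambda)=\int_\Omega w(\lambda-\log H(x))\tilde f(x)\,dx.\]
Unfolding shows that this equals $\int f(x')\sum_{x\in T(K)\cap\Omega}w(\lambda-\log H(xx'))\,dx'$. Therefore
\begin{equation}\label{eq:sandwich}
\cN(e^{\lambda-\eta-\delta(f)})\le\cN^*(\lambda)\le\cN(e^{\lambda+\eta+\delta(f)}).
\end{equation}
Up to a null set, $\Omega$ is the disjoint union of the sets $\Omega_\sigma$ on which $x_v\in\Omega_{v,\sigma}$ for all $v\in S$. Accordingly we write $\cN^*=\sum_\sigma\cN^*_\sigma$.

We now prove Theorem \ref{thm:general}, so $H=H_\varphi$. Fix a smooth bump function $f_0$ on $N_\infty$. Let $f$ be a multiple of $f_0((\ell_v(x_v))_{v\mid\infty}/\eta)$ times the indicator function of the finite part of $\cK$. Then $\delta(f)\ll\eta$. Implied constants below do not depend on $\eta$.

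\subsubsection{Fourier transforms}
For $s\in\mathbb C$, $m\in N_0^\vee\otimes\mathbb C$ and $\xi\in\Xi$, put
\begin{gather*}
\hat w(s)=\int w'(u)e^{-su}\,du,\qquad\hat f(m,\xi)=\int f(x)\xi(x)^{-1}e^{\langle m,\deg x\rangle}\,dx,\\
Z(s,m,\xi)=\int_{\Omega_\sigma}H(x)^{-s}\xi(x)e^{-\langle m,\deg x\rangle}\,dx,\qquad z_j=s\varphi(n_j)+\langle m,n_j\rangle-\epsilon_j.
\end{gather*}
The integral $Z$ is a product of local factors. For $v\mid\infty$ the factor is a constant multiple of $\prod_{j=(v,o)}(z_j-i\langle\xi_\infty,n_j\rangle)^{-1}$. For finite $v\in S$ it is holomorphic and bounded when $\Re z_{(v,o)}>0$ for all $o$. For $v\in S'\setminus S$ the same holds when all $\Re z_\gamma>-1$. Here and below, bounds are locally uniform in the real parts.

Let $v\notin S'$ and let all $\Re z_\gamma>-\frac12$. A nonzero element of $A\setminus\Gamma$ is a sum of at least two generators in one cone. So for some $\delta>0$ the factor at $v$ is
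\[1+\sum_{\gamma\in\Gamma^{G_v}}\xi(\gamma(\varpi_v))q_v^{-1-z_\gamma}+O(q_v^{-1-\delta}),\]
where $\varpi_v$ is a uniformizer. The $G_v$-fixed conjugates of $\gamma$ correspond to the primes of $K_\gamma$ of degree one over $v$. Hence the product over $v\notin S'$ is $\prod_{\gamma\in\Gamma/G}L(1+z_\gamma,\xi\circ p_\gamma)$ times a bounded holomorphic function.

In particular $Z$ converges absolutely when all $\Re z_j>0$. By Lemma \ref{lem:LP}, this region contains points with any given $\Re s>a$. On such a contour, Fourier inversion on $\R\times C/\cK$ gives, with suitably normalized measures,
\begin{equation}\label{eq:fourier}
\cN_\sigma^*(\lambda)=\sum_{\xi\in\Xi}\iint e^{s\lambda}\,\hat w(s)\hat f(m,\xi)Z(s,m,\xi)\,\frac{ds\,dm}s.
\end{equation}
Taking $\eta=1$ gives $\cN(B)\ll B^{a+\eps}$, so we may assume $\theta>0$.

Put $I^*=I_\sigma$ if $T(\cO_S)$ is finite, and $I^*=\Gamma/G$ otherwise. In the first case every $\xi_\infty$ vanishes and every index $(v,o)$ has $v\mid\infty$. In both cases, a vertex is tame exactly when its support lies in $I^*$. Fix a large $\Lambda$, and put $\beta_j=\Lambda$ for $j=(v,o)\in I^*$. For $J\subset I^*$, let $\mathcal T_J$ be the convex tube
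\[\Re s>0,\qquad\Re z_j>-\beta_j\ \text{ for }j\in I^*\setminus J,\qquad\Re z_j>0\ \text{ for all other }j\in I_\sigma.\]
The function $\tilde Z=Z\prod_{j\in I^*}z_j/(z_j+\Lambda)$ is holomorphic on $\mathcal T_\emptyset$. Expanding $\prod(1+\Lambda/z_j)$ gives $\cN^*_\sigma=\sum_{J\subset I^*}\Lambda^{\#J}h_J$, where
\[h_J(\lambda)=\sum_\xi\iint e^{s\lambda}\,\hat w\hat f\tilde Z\prod_{j\in J}z_j^{-1}\,\frac{ds\,dm}s.\]

Let $\tau$ be the vector with coordinates $\Im s$ and $\Im z_j-\langle\xi_\infty,n_j\rangle$, for $j=(v,o)$ with $v\mid\infty$. These are linear coordinates for $(\Im s,\Im m-\xi_\infty)\in\R\times N_\infty^\vee$. So $\|\tau\|\asymp|\Im s|+\|\Im m\|+\|\xi_\infty\|$, and the measure in \eqref{eq:fourier} gives bounded mass to each unit cube in $\tau$. By \eqref{eq:growth} and the smoothness of $w_1$ and $f_0$,
\[\frac{\tilde Z}s\ll\frac{(1+\|\tau\|)^{\kappa+\eps}}{\prod_k(1+|\tau_k|)},\qquad\hat w\hat f\ll_R(1+\eta\|\tau\|)^{-R}\quad\text{for all }R.\]
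By Cauchy's theorem we may therefore compute $h_J$ on any vertical contour in $\mathcal T_J$, and on each such contour
\begin{equation}\label{eq:hJ}
h_J(\lambda)\ll\eta^{-\kappa-\eps}e^{\lambda\Re s}.
\end{equation}

\subsubsection{The recursion}
Fix $a_1>a(\beta)$ that is not the value of $|t|$ at a vertex.

\begin{lemma}\label{lem:rec}
We have $h_J(\lambda)=\sum_{a'}e^{a'\lambda}Q_{J,a'}(\lambda)+O(\eta^{-\kappa-\eps}e^{a_1\lambda})$. Here $a'>a_1$ runs over the values of $|t|$ at vertices supported in $J$, and the $Q_{J,a'}$ are polynomials of degree less than $\#J$, depending on $\eta$.
\end{lemma}
\begin{proof}
We use induction on $\#J$. Suppose first that no vertex of $P_\sigma$ with $|t|>a_1$ is supported in $J$. We claim that
\[|t|-\sum_{j\in I^*\setminus J}\beta_jt_j<a_1\]
at every vertex, and hence on $P_\sigma$. This is clear for vertices supported in $J$ and for vertices that are not tame. Any other vertex has $t_j>0$ for some $j\in I^*\setminus J$, and the claim follows from the definition of $a(\beta)$ or from $\Lambda$ being large. Lemma \ref{lem:LP} now gives a point $(a_1,m)\in\mathcal T_J$, and we apply \eqref{eq:hJ}.

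Otherwise, let $t$ be a vertex supported in $J$ with $|t|>a_1$. The equations of $P_\sigma$ give $\sum t_jz_j=s-|t|$, so
\begin{equation}\label{eq:ode}
h_J'-|t|h_J=\sum_{j\in J}t_jh_{J\setminus\{j\}}.
\end{equation}
By induction, the right side is an exponential polynomial plus an error $\mathcal R$ of the stated size. The function $-\int_\lambda^\infty e^{|t|(\lambda-u)}\mathcal R(u)\,du$ solves the equation with right side $\mathcal R$, and it has the same size because $|t|>a_1$. Subtracting it from $h_J$ leaves an exponential polynomial of the required form.
\end{proof}

\subsubsection{Removing the smoothing}
The main terms in Lemma \ref{lem:rec} lie in a fixed finite-dimensional space $\mathcal E$, which is invariant under translation. Let $a_2\in(a-\theta,a)$ not be the value of a vertex. For $k\in\mathbb N$ take $\eta=e^{-\theta k}$. Since $a(\beta)+\kappa\theta=a-\theta$, we can choose $a_1$ and $\eps$ so that
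\[\cN^*(\lambda)=E_k(\lambda)+O(e^{a_2k})\quad\text{for }\lambda=k+O(1),\qquad E_k\in\mathcal E.\]
On this range $E_k\ll e^{(a+\eps)k}$. As all norms on $\mathcal E$ are equivalent, $E_k'$ satisfies the same bound. So \eqref{eq:sandwich} gives $\cN(e^\lambda)=E_k(\lambda)+O(e^{a_2k})$ on $[k,k+2]$.

It follows that $E_{k+1}-E_k\ll e^{a_2k}$ on $[k+1,k+2]$. By equivalence of norms again, the component of $E_{k+1}-E_k$ with exponent $a'$ is
\[\ll e^{a_2k}e^{a'(\lambda-k)}(1+|\lambda-k|)^{O(1)}\qquad\text{for all }\lambda.\]
For $a'>a_2$ we sum over $k\ge\lfloor\lambda\rfloor$. This shows that the component of $E_k$ converges, and that its limit differs from the component of $E_{\lfloor\lambda\rfloor}$ by $O(e^{a_2\lambda})$. For $a'<a_2$ we sum over $k<\lfloor\lambda\rfloor$, and find that the component of $E_{\lfloor\lambda\rfloor}$ is $O(e^{a_2\lambda})$. This proves Theorem \ref{thm:general}.\qed

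\subsection{Proofs, part II: the leading constant}
We prove Theorems \ref{thm:main} and \ref{thm:constant}. Now $H$ is arbitrary, and $f$ and $\eta$ are fixed. We write $\R\times C$ additively, and put $\be=(1,0)$ and $\|(u,x)\|=|u|+\|\deg x\|$. For $x\in T(\bA)$ let $[x]=(\log H_\varphi(x),x)\in\R\times C$.

Fix a chart $\sigma$, with $\psi=a\varphi+m$ as in \eqref{eq:psi}. Then
\begin{equation}\label{eq:F}
e^{-a\lambda}\cN^*_\sigma(\lambda)=\int_{\Omega_\sigma}F_{g(x)}([x]-\lambda\be)\,e^{-\sum_v\psi(\ell_v(x_v))}\,dx,
\end{equation}
where $F_g(u,x)=e^{au+\langle m,\deg x\rangle}w(-u-g)\tilde f(x)$. For bounded $g$, this continuous function is $O(e^{-a|u|})$ and has compact support in $x$.

\subsubsection{Factorization of the measure}
Put $Y=\prod_{j\in W}Y_j$, and define $\bp\colon Y\to\R\times C$ by $\bp=(\sum t_j\varphi(n_j),\prod p_j)$. Let $\cH$ be the closure of $\bp(Y)$.

We define a measure $\nu=\prod\nu_j$ on $Y$. For $j=(v,o)$, let $\nu_j$ be the Haar measure restricted to $t_j\ge0$. For $j=\gamma$, an integral ideal $\mathfrak a$ of $K_\gamma$ prime to $S'$ determines a coset of $\prod_{\mathfrak p\nmid S'}\cO_{\mathfrak p}^\times$. Let $\nu_\gamma$ be the sum of the invariant probability measures on these cosets, with weights $(r_\gamma\operatorname N\mathfrak a)^{-1}$.

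Let $\chi$ be a Hecke character unramified outside $S'$ and trivial on the diagonal $\R_{>0}$. Hecke's theorem \cite[Ch.~XV]{Lan} states that $\sum_{\operatorname N\mathfrak a\le R}\chi(\mathfrak a)$ is $r_\gamma R+o(R)$ if $\chi=1$, and $o(R)$ otherwise. Characters ramified outside $S'$ integrate to zero on each coset. By partial summation and Weyl's criterion, $\nu$ has the following property.
\begin{itemize}
\item[(H)] The preimages of unit cubes in $\R^W$ have bounded measure, and the translates of $\nu$ by $\by^{-1}$ converge vaguely to the Haar measure as $\min_jt_j(\by)\to\infty$.
\end{itemize}

For $v\notin S'$, let $\mu_v$ and $k_v$ be the images in $\R\times C$ of $\omega_v$ and $dx|_{\cK_v}$. With products denoting convolution, put
\[\omega''_v=\mu_v\prod_{\gamma\in W}\ \prod_{\mathfrak p\mid v\text{ in }K_\gamma}\big(\delta_0-(\operatorname N\mathfrak p)^{-1}\delta_{\bp(\varpi_{\mathfrak p})}\big).\]
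There is $\delta>0$ such that $\psi(n)\ge\max(1+\delta,\delta\|n\|)$ for all nonzero $n\in A$ not conjugate to some $\gamma\in W$. The terms of $\mu_v$ given by these conjugates cancel against the primes of degree one. Hence, after decreasing $\delta$,
\[\int e^{\delta\|\cdot\|}\,d|\omega''_v-k_v|\ll q_v^{-1-\delta}.\]
So $\omega''=\prod_{v\notin S'}\omega''_v$ converges to a signed measure with an exponential moment.

Modulo $\cH$, the measure $\omega''_v$ equals $\mu_v\prod_{\gamma,\mathfrak p}(1-1/\operatorname N\mathfrak p)$. This proves that the images of \eqref{eq:tamagawa} converge. It also shows that $\omega''_v\ge c_vk_v$ modulo $\cH$, where $c_v=1+O(q_v^{-2})$ is positive. Thus
\begin{equation}\label{eq:positive}
\omega''\gg\prod_{v\notin S'}k_v\qquad\text{on }(\R\times C)/\cH.
\end{equation}

Summing geometric series gives $\prod_{v\notin S'}\mu_v=r_{S'}\,\omega''*\bp_*\prod_{\gamma\in W}\nu_\gamma$, where everything converges absolutely against $e^{-u}$. Put $\omega'=\prod_{v\in S'}\omega_v$. Using \eqref{eq:local}, we rewrite \eqref{eq:F} as
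\begin{equation}\label{eq:triple}
r_{S'}\iiint F_g([x']+x''+\bp(\by)-\lambda\be)\,d\nu(\by)\,d\omega''(x'')\,d\omega'(x').
\end{equation}
Here $g$ depends on $x'$ and $\by$, and tends to $g_\sigma(x')$ as $\min_jt_j(\by)\to\infty$. If $\Pi_\sigma=\emptyset$, then $Y$ is trivial and \eqref{eq:triple} tends to $0$. So assume that $d=\dim\Pi_\sigma\ge0$.

\subsubsection{Equidistribution}
The linear map $\pi(t)=\sum_{j\in W}t_j(\varphi(n_j),\bar n_j)$ has image $V=\R\times N_\sigma$. Its fibre in $\R_{\ge0}^W$ over $\lambda\be$ is $\lambda\Pi_\sigma$. The group $\cH$ is cocompact in $V\times C^1$, and we give it covolume $1$. Let $\nu_\lambda$ be the image of $\lambda^{-d}\nu$ under $\by\mapsto\bp(\by)-\lambda\be$.

\begin{lemma}\label{lem:equi}
\begin{enumerate}
\item For $\lambda,R\ge1$ we have $\nu_\lambda(\|\cdot\|\le R)\ll R^{\#W}$.
\item For fixed $R$, the part of $\nu_\lambda$ coming from $\min_jt_j\le R$ tends vaguely to $0$ as $\lambda\to\infty$.
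\item If $F$ is continuous with compact support, then
\[\int F\,d\nu_\lambda=\frac{\alpha_\sigma}{d!}\int_\cH F(h-\lambda\be)\,dh+o(1).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Hoffman's bound \cite{Hof}, a point $t\ge0$ with $\|\pi(t)-\lambda\be\|\le R$ lies within $O(R)$ of $\lambda\Pi_\sigma$. Such points meet $O(\lambda^dR^{\#W})$ unit cubes. No $t_j$ with $j\in W$ vanishes identically on $\Pi_\sigma$, so only $o(\lambda^d)$ of these cubes have a bounded coordinate. With (H), this proves (1) and (2).

For (3), apply a continuous partition of unity on $\R^W$ consisting of integer translates of one function. After translation in $Y$, the resulting $O(\lambda^d)$ pieces of $F(\bp(\by)-\lambda\be)$ are bounded, equicontinuous and supported in a fixed compact set. Vague convergence is uniform on such families. So by (H) and (2), we may replace $\nu$ by the Haar measure restricted to $t\ge0$.

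By (1), it suffices to consider a sequence $\lambda\to\infty$ along which $\nu_\lambda$ has a vague limit and $\lambda\be$ converges in the compact group $(V\times C^1)/\cH$. The limit measure is supported on the limit of the cosets $\cH-\lambda\be$. By the argument for (2), it is invariant under $\bp(Y)$, and hence under $\cH$. So it is a multiple of the Haar measure on that coset.

To find the multiple, we evaluate both measures on the preimage of a large ball in $V$. The volume of the fibres of $\pi$ in $\R^W_{\ge0}$ is homogeneous of degree $d$. It is continuous at $\be$, which is interior to $\pi(\R^W_{\ge0})$, and its value there is $\alpha_\sigma/d!$ by the definition of $\alpha_\sigma$. Replacing the discrete factors of $Y$ by real lines, or $\cH$ by $V\times C^1$, only changes the radius of the ball by $O(1)$. Letting the radius grow shows that the multiple is $\alpha_\sigma/d!$.
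\end{proof}

Part (1), the decay of $F_g$ and the exponential moments allow dominated convergence in \eqref{eq:triple}. Part (2) lets us replace $g$ by $g_\sigma(x')$. We obtain $\cN^*_\sigma(\lambda)=e^{a\lambda}\lambda^d(\Psi_\sigma(\lambda)+o(1))$, where
\[\Psi_\sigma(\lambda)=\frac{r_{S'}\alpha_\sigma}{d!}\iint\int_\cH F_{g_\sigma(x')}([x']+x''+h-\lambda\be)\,dh\,d\omega''(x'')\,d\omega'(x').\]
This is a continuous function of the image of $\lambda\be$ in a compact group. So it is bounded and almost periodic.

\subsubsection{The order of magnitude}
The upper bound in Theorem \ref{thm:main} now follows from \eqref{eq:sandwich}. For the lower bound we may take $g=0$. Choose $\sigma$ with $d=b-1$. Let $x\in T(\bA)$ agree with $x_0$ outside $S$, and let $x_v$ lie in the support of $\omega_v$ for $v\in S$. Choose $f$ positive at $xx_0^{-1}\in T(K_S)$.

For large $\lambda_0$ we have $F_0([x]-\lambda_0\be)>0$, so $\Psi_\sigma(\lambda_0)>0$ by \eqref{eq:positive}. By almost periodicity, $\Psi_\sigma>\Psi_\sigma(\lambda_0)/2$ on a set with bounded gaps. Since $\cN$ is nondecreasing, \eqref{eq:sandwich} gives $\cN(B)\gg B^a(\log B)^{b-1}$.

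\subsubsection{The asymptotic formula}
Let $d=b-1$. Call $(t,y)$ \emph{diagonal} if $y_v=0$ at the finite places and $y_v=\frac{[K_v:\R]}{[K:\Q]}y_0$ at the infinite places, for some $y_0\in N_0$. We claim that the affine hull of $\Pi_\sigma$ contains a diagonal point. Under \eqref{T}, every point of $\Pi$ is diagonal. If $L$ is nef, then $\Pi$ is convex, so it has the same affine hull as $\Pi_\sigma$. Take any point of $\Pi$ and replace $y$ by the diagonal vector with $y_0=\sum\bar y_v$. By convexity this does not increase $\sum\varphi(y_v)$, so the new point lies in $\Pi$. This proves the claim.

Let $(t_j)_{j\in W}$ be the coordinates of this diagonal point, and let $\lambda\in\R$. Let $\by\in Y$ have component $\lambda t_j$ for $j=(v,o)$. For $j=\gamma$, let its component be the idele equal to $e^{-\lambda t_\gamma/[K_\gamma:\Q]}$ at all infinite places. Then
\[\bp(\by)=\Big(\lambda,\ \iota\Big(\lambda\sum t_\gamma\bar\gamma+\lambda y_0\Big)\Big)=\lambda\be.\]
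Hence $\cH=\R\times C_\sigma$, and $\Psi_\sigma$ is constant.

We have $\int e^{au}w(-u-g)\,du=a^{-1}e^{-ag}(1+O(\eta))$. For small $\delta(f)$ we also have $e^{\langle m,\deg x\rangle}=1+O(\delta(f))$ on the support of $\tilde f$. Let $c_f$ be the expression in Theorem \ref{thm:constant} before taking the limit. By \eqref{eq:sandwich}, the upper and lower limits of $\cN(B)/(B^a(\log B)^{b-1})$ are both $c_f(1+O(\eta+\delta(f)))$. They are finite, positive, and independent of $f$ and $\eta$. So they coincide and equal $\lim c_f$.\qed

\subsection{Proofs, part III: optimality}
\begin{proof}[Proof of Theorem \ref{thm:LH}]
Here $\Xi=\{1\}$, so the Lindel\"of hypothesis allows $\beta_\gamma=\frac12$ and $\kappa=0$ in Theorem \ref{thm:general}.

Conversely, take $X=(\mathbb P^1)^k$, $A=N$, $S=\{\infty\}$ and $L=\cO(1,\dots,1)$. Each vertex is supported on two opposite vectors, both with coefficient $1$. If $\frac12$ is replaced by $\beta\in[\frac12,1)$, then $a^*$ becomes $2-\beta$. The height zeta function is $(4\zeta(s-1)/\zeta(s)-2)^k$. By partial summation, an error $O(B^{2-\beta+\eps})$ makes it $O(|s|)$ for $|\Im s|\ge1$ on each line $\Re s>2-\beta$. As $k$ is arbitrary, $\zeta(s)\ll|s|^\eps$ for $|\Im s|\ge1$ on each line $\Re s>1-\beta$. For $\beta=\frac12$ this is equivalent to the Lindel\"of hypothesis. For $\beta>\frac12$ it contradicts the functional equation \cite[\S5.1, \S13.1]{Tit}.
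\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squareful}]
We identify $\Gamma$ with the vectors in $\mathbb N^3$ that have a zero coordinate and coordinate sum $2$ or $3$. There are six \emph{quadratic} and nine \emph{cubic} vectors. The polytope $P_0$ is given by $\sum t_\gamma\gamma=\mathbf 1=(1,1,1)$, and on it
\[|t|=\tfrac32-\tfrac12\sum_{\gamma\text{ cubic}}t_\gamma.\]
The nonzero coordinates of the vertices of $\Pi$ are $\frac12$ or $1$.

Up to permutation, a set of quadratic vectors whose span does not contain $\mathbf 1$ is annihilated by $l=x_3$ or by $l=x_1+x_2-x_3$. Suppose the quadratic part of the support of $t\in P_0$ is such a set. Then $1=\sum t_\gamma l(\gamma)\le3\sum_{\text{cubic}}t_\gamma$. So $|t|\le\frac43$, with equality only if $l=3$ on all cubic vectors in the support. This applies to every vertex outside $\Pi$, because the support of a vertex is linearly independent.

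\emph{The error term.} Let $s_1,s_2,s_3$ be the values of $s\varphi+m$ on the ray generators, so that $s=s_1+s_2+s_3$. Summing \eqref{eq:fourier} over the three charts gives a positive multiple of
\begin{equation}\label{eq:P2}
\frac1{(2\pi i)^3}\iiint e^{s\lambda}\,\hat w\hat f\,\mathcal G(\bs)\prod_{\gamma\in\Gamma}\zeta(\langle\bs,\gamma\rangle)\,\frac{d\bs}{s_1s_2s_3}.
\end{equation}
The Euler product $\mathcal G$ converges absolutely when all $\Re\langle\bs,\gamma\rangle>\frac12$, and it is positive at real points. In this region $\Re s_i>\frac14$. So we can apply Section \ref{sec:partI} to \eqref{eq:P2}, with $\Gamma$ and $P_0$ in place of $I_\sigma$ and $P_\sigma$.

Take $\beta_\gamma=\frac12$ for quadratic $\gamma$ and a small $\beta_\gamma=\beta$ for cubic $\gamma$. Then $a(\beta)\le\frac43-c_1\beta$ for a fixed $c_1>0$. Consider a box $|\Im s_i|\le T_i$ with $T_1\ge T_2\ge T_3\ge1$. With their poles removed, the product of the six quadratic zeta factors has absolute mean value $O(T_1^\eps)$ on this box. To see this, integrate over $s_1,s_2,s_3$ in turn. At most three factors occur at each step, so H\"older's inequality and the fourth moment bound for $\zeta$ \cite[Ch.~VII]{Tit} apply.

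By dyadic summation and Ford's bound for the cubic factors, \eqref{eq:hJ} holds with $\kappa=O(\beta^{3/2})$. For small $\beta$ we obtain $\theta\ge(\frac16+c_1\beta)/(1+O(\beta^{3/2}))>\frac16$. This proves the expansion.

\emph{The secondary term.} The polynomial $Q_{4/3}$ is the limit of its smoothed versions. For fixed $\eta$ we may compute these with all $\beta_\gamma=\frac12$. Write the integrand of \eqref{eq:P2} as $e^{s\lambda}\mathcal A(\bs)\prod_\Gamma z_\gamma^{-1}$, with $\mathcal A$ holomorphic. If some of the $z_\gamma$ have no common zero, then a linear combination of them equals $1$. Using this repeatedly gives
\[\prod_{\gamma\in\Gamma}z_\gamma^{-1}=\sum_Jc_J\prod_{\gamma\in J}z_\gamma^{-1},\]
where the forms in each $J$ have a common zero. On the face of $P_0$ supported in $J$, the function $|t|$ equals the value of $s$ at that zero. By \eqref{eq:ode}, $J$ contributes only to this exponent, and by induction the degree is at most the dimension of the face.

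Suppose this exponent is $\frac43$. Then the quadratic vectors in $J$ do not span $\mathbf 1$, since that would force $s=\frac32$. So the equality case above applies. For $l=x_3$ the face has dimension at most $1$. For $l=x_1+x_2-x_3$ it is supported in
\[J_0=\{(1,0,1),(0,1,1),(3,0,0),(2,1,0),(1,2,0),(0,3,0)\}.\]
It has dimension at most $3$, with equality exactly when $J\supset J_0$. The common zero for $J_0$ is $\bs_0=(\frac13,\frac13,\frac23)$, and no other $z_\gamma$ vanishes there. Thus only $J_0$ and its two images under permutations contribute in degree $3$, and $c_{J_0}=\prod_{\gamma\notin J_0}z_\gamma(\bs_0)^{-1}$.

Using $z^{-1}=\int_0^\infty e^{-zt}dt$, we write the contribution of $J_0$ as
\[c_{J_0}e^{4\lambda/3}\int_{\R^{J_0}_{\ge0}}\check{\mathcal A}\Big(\lambda\mathbf 1-\sum t_\gamma\gamma\Big)\,dt,\]
where $\check{\mathcal A}$ is a Schwartz function with integral $\mathcal A(\bs_0)$. This is asymptotic to a fixed positive multiple of $c_{J_0}\mathcal A(\bs_0)\lambda^3e^{4\lambda/3}$. As $\eta\to0$ we have $\hat w\hat f\to1$. So $c_{J_0}\mathcal A(\bs_0)$ tends to a positive multiple of
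\[\prod_{\gamma\notin J_0}\zeta(\langle\bs_0,\gamma\rangle)=\zeta(\tfrac23)^3\zeta(\tfrac43)^3\zeta(\tfrac53)^2\zeta(2)<0.\]
The two permuted sets give the same limit.
\end{proof}

\begin{thebibliography}{BDOW26}
\bibitem[BG58]{BG} P. Bateman and E. Grosswald, On a theorem of Erd\H os and Szekeres, \emph{Illinois J. Math.} 2 (1958).
\bibitem[BT95]{BT95} V. Batyrev and Yu. Tschinkel, Rational points of bounded height on compactifications of anisotropic tori, \emph{Internat. Math. Res. Notices} (1995).
\bibitem[BT96]{BT96} V. Batyrev and Yu. Tschinkel, Height zeta functions of toric varieties, \emph{J. Math. Sci.} 82 (1996).
\bibitem[BT98]{BT98} V. Batyrev and Yu. Tschinkel, Manin's conjecture for toric varieties, \emph{J. Algebraic Geom.} 7 (1998).
\bibitem[BDOW26]{BDOW} C. Bernert, U. Derenthal, J. Ortmann and F. Wilsch, Integral points over number fields: a Clemens complex jigsaw puzzle, arXiv:2601.08774.
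\bibitem[Bre01]{Bre} R. de la Bret\`eche, Compter des points d'une vari\'et\'e torique, \emph{J. Number Theory} 87 (2001).
\bibitem[BS07]{BS} R. de la Bret\`eche and P. Swinnerton-Dyer, Fonction z\^eta des hauteurs associ\'ee \`a une certaine surface cubique, \emph{Bull. Soc. Math. France} 135 (2007).
\bibitem[Bru62]{Bru} N. G. de Bruijn, On the number of integers $\le x$ whose prime factors divide $n$, \emph{Illinois J. Math.} 6 (1962).
\bibitem[CT01]{CT01} A. Chambert-Loir and Yu. Tschinkel, Fonctions z\^eta des hauteurs des espaces fibr\'es, \emph{Progr. Math.} 199 (2001).
\bibitem[CT10]{CT10} A. Chambert-Loir and Yu. Tschinkel, Integral points of bounded height on toric varieties, arXiv:1006.3345.
\bibitem[DM88]{DM} W. Dahmen and C. Micchelli, The number of solutions to linear Diophantine equations and multivariate splines, \emph{Trans. Amer. Math. Soc.} 308 (1988).
\bibitem[EM93]{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993).
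\bibitem[For02]{For} K. Ford, Vinogradov's integral and bounds for the Riemann zeta function, \emph{Proc. London Math. Soc.} 85 (2002).
\bibitem[Hof52]{Hof} A. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952).
\bibitem[Lan94]{Lan} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.
\bibitem[Moe25a]{MoeC} B. Moerman, Manin's conjecture for $\cM$-points, arXiv:2512.07654.
\bibitem[Moe25b]{Moe} B. Moerman, $\cM$-points of bounded height on toric varieties, arXiv:2512.16746.
\bibitem[PS24]{PS} M. Pieropan and D. Schindler, Hyperbola method on toric varieties, \emph{J. \'Ec. polytech. Math.} 11 (2024).
\bibitem[Pin26]{Pin} J. Pintz, A consequence of the classical Lindel\"of Hypothesis for the density of zeros of general Dirichlet series, arXiv:2611.34587.
\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
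\bibitem[Rad59]{Rad} H. Rademacher, On the Phragm\'en--Lindel\"of theorem and some applications, \emph{Math. Z.} 72 (1959).
\bibitem[Sal98]{Sal} P. Salberger, Tamagawa measures on universal torsors and points of bounded height on Fano varieties, \emph{Ast\'erisque} 251 (1998).
\bibitem[San23]{San} T. Santens, Manin's conjecture for integral points on toric varieties, arXiv:2312.13914.
\bibitem[Sch86]{Sch} A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.
\bibitem[SS24]{SS} A. Shute and S. Streeter, Semi-integral points of bounded height on toric varieties, arXiv:2410.02039.
\bibitem[Tit86]{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.
\bibitem[Wil24]{Wil} F. Wilsch, Integral points of bounded height on a certain toric variety, \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).
\end{thebibliography}
\end{document}
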